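\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of sprinkled percolation in the planar reinforced $2$-out model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the planar reinforced $2$-out model, each vertex of $\Z^2$ repeatedly adds weight to two of its edges, favoring the heavy ones. For reinforcement exponent $\alpha=\infty$, Amir, Heydenreich and Hirsch proved that after an arbitrarily sparse independent sprinkling, the surviving edges percolate in the original lattice or in its dual. We give an elementary, self-contained proof of this theorem. The edges that do not survive have degree at most two, so their cycles are disjoint, and a union bound shows that the sprinkling breaks all large cycles around the origin. The proof also shows that the dual alternative always holds, and it extends to every finite $\alpha>0$.
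\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Reinforcement is a simple mechanism by which a network can organize itself: links that are used become stronger, and stronger links are used more. In models of neural plasticity, this competition eliminates many of the links present at the start. One would like to know whether those that remain still connect over long distances.

Amir, Heydenreich and Hirsch \cite{AHH} study this question in the \emph{reinforced $k$-out model}. Here, each vertex of $\Z^d$ strengthens $k$ of its edges per round, and an exponent $\alpha\in(0,\infty]$ measures its preference for heavy edges. They conjecture that the surviving edges percolate if $d=k=2$ and $\alpha$ is large. Their main theorem concerns $\alpha=\infty$. It says that once every edge is additionally opened with a small probability $\eps>0$, there is percolation either in the usual sense or with respect to the adjacency of the dual lattice.

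The proof in \cite{AHH}, which is the only earlier one we know of, has three parts. The model is approximated by one of finite range, and the error is compared with Bernoulli percolation. Sharpness of the phase transition for the approximation is derived from the OSSS inequality \cite{OSSS}. Finally, a stochastic domination between open and closed edges rules out that both kinds of connectivity are subcritical.

In this note, we replace all three parts by one observation. Dual connections can only be blocked by cycles of closed edges, and each vertex meets at most two closed edges. Hence, a given edge lies on at most one closed cycle. The Peierls argument, which usually has to sum over exponentially many contours, then involves only one contour per edge, and it succeeds for every $\eps>0$. The law of the reinforcement process plays no role.

Before turning to the details, we describe two related lines of work and the ideas that we take from them.
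\bigskip

\noindent{\bf Reinforced and independent $k$-out models.}
P\'olya urns competing along a graph were studied in \cite{BBCL,HHKR}. In the model of \cite{HHKR}, one edge is reinforced at a time, and very strong reinforcement prevents percolation \cite{HHK}. Without reinforcement, a single round of the $k$-out dynamics gives the lattice $k$-neighbor graph of \cite{JKLT}. For $k=2$, even its directed version percolates, as was shown in \cite{CHJK} for the plane and in \cite{LXZ} for all $d\ge3$. The one fact that we need about the reinforced dynamics is that an edge which is skipped once is skipped forever. This is contained in \cite[Lemma 8]{AHH}, and we prove it directly in a few lines.
\bigskip

\noindent{\bf Degree constraints and sprinkling.}
Jahnel and T\'obi\'as \cite{JT} used the simple structure of graphs with degrees at most two to exclude percolation in graphs built on point processes. We apply the same principle to the closed edges. Sprinkling an arbitrary deterministic subgraph goes back at least to Benjamini, H\"aggstr\"om and Schramm \cite{BHS}; see also \cite{BT}. These papers assume that all components of the subgraph are infinite, whereas our assumption is a local degree bound. The contour argument itself is classical, see \cite[Section 1.4]{G}. None of the cited results is used in our proofs.
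\bigskip

Section \ref{sec:mod} recalls the model and states the results. Section \ref{sec:deg} establishes the degree bound, and Section \ref{sec:spr} contains the contour argument. In Section \ref{sec:lim}, two examples show what the degree bound cannot give.

\section{Model and main results}
\label{sec:mod}

Throughout, $d=k=2$, and $E$ is the edge set of the square lattice. A \emph{face} is a square $z+[0,1]^2$ with $z\in\Z^2$. Following \cite{AHH}, two edges are \emph{adjacent} if they share a vertex, and \emph{dually adjacent} if they are sides of a common face. A set $G\subseteq E$ \emph{percolates} if it contains an infinite sequence of distinct edges in which consecutive ones are adjacent. It \emph{percolates dually} if the same holds with dual adjacency.

For $\eps\in(0,1]$, the \emph{sprinkling} $S_\eps\subseteq E$ contains each edge independently with probability $\eps$. It is independent of the reinforcement process described next.

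\subsection{The case $\alpha=\infty$}

Each edge $e$ starts with weight $W_e(0)=1$. Round $t\ge1$ consists of two steps.
\begin{enumerate}
\item Each vertex selects two of its four edges with the largest weights $W_e(t-1)$, where ties are resolved at random.
\item The new weight $W_e(t)$ is $W_e(t-1)$ plus the number of endpoints of $e$ that selected $e$.
\end{enumerate}
The set of surviving edges and its sprinkled version are
\[
\EE_\infty:=\big\{e\in E\colon \liminf_{t\to\infty}\,(W_e(t)-W_e(t-1))\ge1\big\}
\quad\text{and}\quad
\EE_{\infty,\eps}:=\EE_\infty\cup S_\eps .
\]
The main result of \cite{AHH} (Theorem 3 there) asserts that for each $\eps>0$,
\begin{equation}
\label{eq:ahh}
\P(\EE_{\infty,\eps}\text{ percolates})=1
\quad\text{or}\quad
\P(\EE_{\infty,\eps}\text{ percolates dually})=1 .
\end{equation}
We prove that the second statement is always true.

\begin{theorem}[Dual percolation after sprinkling]
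\label{thm:main}
Let $\alpha=\infty$ and $\eps\in(0,1]$. Then, $\EE_{\infty,\eps}$ percolates dually almost surely. In particular, \eqref{eq:ahh} holds.
\end{theorem}

\subsection{The case $\alpha<\infty$}

For finite $\alpha>0$, step (1) is modified: a vertex selects the pair $\{e,f\}$ of its edges with probability proportional to $W_e(t-1)^\alpha W_f(t-1)^\alpha$. For any $\alpha\in(0,\infty]$, we write $\II_\alpha$ for the set of edges that are selected in infinitely many rounds. The domination used to prove \eqref{eq:ahh} in \cite{AHH} is established there only for $\alpha=\infty$. Our argument has no such restriction.

\begin{theorem}[Dual percolation after sprinkling; finite $\alpha$]
\label{thm:fin}
Let $0<\alpha<\infty$ and $\eps\in(0,1]$. Then, $\II_\alpha\cup S_\eps$ percolates dually almost surely.
\end{theorem}

The dynamics enter both proofs only through the following property, which holds for every realization.

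\begin{proposition}[Degree bound]
\label{pr:deg}
For each $\alpha\in(0,\infty]$, every vertex is incident to at least two edges of $\II_\alpha$. Moreover, if $\alpha=\infty$, then $\II_\infty=\EE_\infty$.
\end{proposition}

\section{Proof of Proposition \ref{pr:deg}}
\label{sec:deg}

\begin{proof}[Proof of Proposition \ref{pr:deg}]
A vertex selects two of its four edges in every round, so it selects at least two of them infinitely often. This is the first assertion.

Now, let $\alpha=\infty$. Clearly, $\EE_\infty\subseteq\II_\infty$. Conversely, if $e\notin\EE_\infty$, then there is a round $t$ in which neither endpoint selects $e$. Let $z$ be an endpoint of $e$. Both edges $f$ that $z$ selects in round $t$ satisfy
\[
W_f(t)>W_f(t-1)\ge W_e(t-1)=W_e(t).
\]
Thus, $z$ does not select $e$ in round $t+1$. This applies to both endpoints, so by induction $e$ is never selected again. Hence, $e\notin\II_\infty$.
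\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:fin}}
\label{sec:spr}

Both theorems reduce to a statement about a fixed set of edges.

\begin{proposition}[Sprinkling under a degree bound]
\label{pr:spr}
Let $G\subseteq E$ be a deterministic set containing at least two edges at every vertex, and let $\eps\in(0,1]$. Then, $G\cup S_\eps$ percolates dually almost surely.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:fin}]
Condition on the reinforcement process. By independence, this does not change the law of $S_\eps$. By Proposition \ref{pr:deg}, we may apply Proposition \ref{pr:spr} with $G=\EE_\infty$ if $\alpha=\infty$, and with $G=\II_\alpha$ if $\alpha<\infty$.
\end{proof}

It remains to carry out the contour argument.

\begin{proof}[Proof of Proposition \ref{pr:spr}]
The graph $H:=E\setminus G$ has degrees at most two, so each edge lies on at most one cycle of $H$. For $n\in\Z$, let $Q_n:=[n,n+1]\times[0,1]$, and let $f_n$ be the edge from $(n,0)$ to $(n,1)$, which separates $Q_{n-1}$ from $Q_n$. For $n\ge1$, consider the event
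\[
A_n:=\{\text{$f_n$ lies on a cycle of $H$ that has at least $n$ edges, none of them in $S_\eps$}\}.
\]
Since $H$ is deterministic and at most one of its cycles contains $f_n$,
\begin{equation}
\label{eq:an}
\P(A_n)\le(1-\eps)^n .
\end{equation}

Fix $m\ge1$, and let $K$ be the set of faces that can be reached from one of $Q_0,\dots,Q_m$ by crossing only edges of $G\cup S_\eps$. If $K$ is infinite, then K\H{o}nig's lemma gives an infinite self-avoiding path of faces that crosses only such edges. The crossed edges are distinct, and consecutive ones are dually adjacent. Thus, $G\cup S_\eps$ percolates dually.

Suppose now that $K$ is finite. We claim that $A_n$ occurs for some $n>m$. Let $\partial K$ be the set of edges that separate a face in $K$ from a face outside $K$. This is a finite subset of $H\setminus S_\eps$. Going once around a vertex, we enter $K$ as often as we leave it, so every vertex has even degree in $\partial K$. As $\partial K\subseteq H$, this degree is $0$ or $2$. Therefore, $\partial K$ is a disjoint union of cycles of $H$, none of which meets $S_\eps$.

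The sequence $Q_0,Q_1,\dots$ starts in $K$ and eventually stays outside $K$. Hence, $\partial K$ contains an odd number of the edges $f_1,f_2,\dots$, and so does one of its cycles, say $C$. On the other hand, $C$ contains an even number of the edges $f_j$, $j\in\Z$, because these are exactly the edges between the half-planes $\{y\le0\}$ and $\{y\ge1\}$. Thus, $C$ contains edges $f_j$ and $f_n$ with $j\le0<n$, and in particular it has at least $n$ edges. Moreover, $n>m$, since $Q_0,\dots,Q_m\in K$ implies that $f_1,\dots,f_m\notin\partial K$. This proves the claim.

Combining the two cases with \eqref{eq:an}, we obtain
\[
\P(G\cup S_\eps\text{ does not percolate dually})
\le\P(K\text{ is finite})
\le\sum_{n>m}(1-\eps)^n=\frac{(1-\eps)^{m+1}}{\eps}.
\]
Letting $m\to\infty$ finishes the proof.
\end{proof}

\section{Limits of the degree argument}
\label{sec:lim}

We do not prove the conjecture of \cite{AHH} that $\EE_\infty$ itself percolates. That would require more than the degree bound, since both the sprinkling and the dual adjacency are needed in Proposition \ref{pr:spr}. In each of the following examples, every vertex has degree exactly two in $G$.

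\begin{enumerate}
\item Let $E\setminus G$ be the union of the boundaries of the squares $[-n,n+1]^2$, $n\ge0$. These cycles enclose every face, so $G$ alone does not percolate dually.
\item Let $G$ be the union of the boundaries of the faces $2z+[0,1]^2$, $z\in\Z^2$. Contracting each of these faces to a point turns $G\cup S_\eps$ into Bernoulli bond percolation on $\Z^2$ with parameter $1-(1-\eps)^2$. For $\eps<1/6$, this parameter is below $1/3$, and counting self-avoiding paths shows that almost surely $G\cup S_\eps$ does not percolate in the usual sense.
\end{enumerate}

\end{document}
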